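# Self-similar pulses and constant-energy solitary waves in the mixed Obukhov–Novikov shell model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of the self-similar singular solutions of the mixed Obukhov–Novikov model. For every shell ratio $Q\ge2$, a connected branch of positive single-humped profiles joins the Novikov chain to a solitary wave carrying constant energy, whose scaling exponent is $z=1$. At $Q=2$ the branch covers every Novikov proportion $\beta\ge0.275$, well into the chaotic range. For given parameters the positive solitary wave is unique. It exists for only finitely many $\beta$, rather than on an interval as numerical work had suggested. Every profile is the asymptotic shape of a blow-up of the unforced chain from finitely supported data. The proofs use no computer assistance.

## 1. Introduction

The Obukhov–Novikov (ON) model is the general scale-invariant real shell model with quadratic, energy-conserving, nearest-neighbour interactions. Siggia [1] and Nakano [2] found that it carries self-similar pulses, which reach infinite wavenumber in finite time. Dombre and Gilson [3] computed these pulses as travelling waves and compared their exponent $z$ with high-order statistics. At $Q=2$ they observed one pulse for each proportion $\beta$ of Novikov interactions. They reported that $z$ increases as $\beta$ decreases, with $z=1$ for all $\beta\le0.145$. They also asked for a mathematical study of the nonlinear eigenvalue problem that selects $z$.

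Rigorous work has mostly concerned the occurrence of blow-up. The Novikov chain blows up, while smooth solutions of the Obukhov chain are global [4, 5]. Jeong and Li [6] obtained blow-up for mixtures by a Lyapunov function. At $Q=2$ their condition is $c>5/3$ in the notation below, or roughly $\beta>0.51$, and their argument gives no profile. The self-similar solutions constructed in [7, 8] are separable solutions with Kolmogorov scaling, not pulses.

Two recent results are closer to ours. Kim [9] gave a computer-assisted construction of a stable travelling wave, and of the resulting blow-up, for the GOY and Sabra models at their standard parameters. Cheskidov, Dai and Palasek [10] announced an asymptotically self-similar blow-up for a viscous ON model at one very small value of the Novikov coupling, with the proof deferred. Numerical studies of such waves in other models include [11, 12].

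Here we solve the ON eigenvalue problem along a whole branch of couplings, for every $Q\ge2$. The profile equation contains an advance and a delay with opposite signs, so the usual comparison principle is unavailable. However, energy conservation turns it into an integral equation with a nonnegative kernel. The two forms together control the sign changes of derivatives and differences of profiles. This allows us to continue an explicit solution by degree theory, and to classify the positive profiles with $z=1$.

Section 2 states the results and derives the basic identities. Section 3 shows that a pulse cannot develop a second hump, and Section 4 constructs the branch. Section 5 treats the solitary waves. Section 6 passes to finite-energy data, and Section 7 lists what remains open. The explicit starting solution is analysed in the Appendix.

## 2. General properties of the profile equation

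### 2.1 Definitions and results

Let $u_n$ be the shell velocities and $b_n=Q^nu_n$. After a rescaling of time, the inertial-range equation of [3, Section 4] is
$$\dot b_n=N_n[b]=b_{n-1}(p\,b_{n-1}+q\,b_n)-\varepsilon\, b_{n+1}(p\,b_n+q\,b_{n+1}).\tag{1}$$
Here $\varepsilon=Q^{-2}$, $p,q\ge0$ and $p+q=1$. The ratio of Novikov to Obukhov interactions is
$$c=\frac pq=Q^{2/3}\frac{\beta}{1-\beta}.$$
For $c<1$ the chain has the decaying steady states $b_n=(-c)^n$, so blow-up cannot hold for all nonzero decaying data.

Write $f_\pm(x)=f(x\pm1)$. With $L=z\ln Q>0$, the ansatz
$$b_n(t)=\frac{1}{L(T-t)}\,f\Big(n+\frac{\ln(T-t)}{L}\Big)\tag{2}$$
leads to
$$f'=Lf-N[f],\qquad N[f]=f_-(pf_-+qf)-\varepsilon f_+(pf+qf_+).\tag{3}$$
We put $\mu=e^L$ and $\theta=1-\varepsilon\mu^2$, so that $\theta=0$ means $z=1$. We also allow the auxiliary value $\varepsilon=0$.

A *profile* is a nonzero solution of (3) tending to zero at $\pm\infty$. A *pulse* is a positive profile that is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. A *solitary wave* is a positive profile with $z=1$.

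**Theorem 1.** *Let $Q\ge2$. There is a compact connected set of triples $(q,z,f)\in[0,1)\times(0,1]\times C_0(\mathbb R)$, with $f$ a pulse, that contains both a point with $q=0$, $z<1$ and a solitary wave. The ratio $c_*$ of this solitary wave satisfies*
$$0<c_*<\min\Big\{\frac35,\ \sqrt{\frac{6}{5(Q-1)}}\Big\}.$$
*In particular, a pulse exists for every $c\in[c_*,\infty]$.*

At $Q=2$ this covers $0.275\le\beta\le1$. The range includes the three values $0.28$, $0.33$ and $0.343$ at which [3] compares $z$ with statistics.

**Theorem 2.**

*(i) For every $Q>1$ and every $c$, there is at most one solitary wave up to translation. Any solitary wave is a translate of a pulse.*

*(ii) For each $Q\ge2$, solitary waves exist for only finitely many $c$, and there are no pulses for sufficiently small $c$.*

*(iii) The solitary wave in Theorem 1 can be chosen to be a uniform limit of profiles, with $c\to c_*$, that have $z<1$ and are negative near $-\infty$.*

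**Theorem 3.** *Let $Q>1$, let $f$ be a profile, and let $\frac12<\sigma<1$. Consider (1) on $n\ge0$ with $b_{-1}\equiv0$. There are finitely supported data whose solution blows up at a finite time $T$, with*
$$\sup_{n\ge0}\Big|L(T-t)\,b_n(t)-f\Big(n+\frac{\ln(T-t)}L\Big)\Big|\le C(T-t)^\sigma .$$
*With $A=\lim_{x\to-\infty}e^{-Lx}f(x)$, the limiting amplitudes are*
$$b_n(T)=\frac AL\,Q^{zn}+O\big(Q^{(1-\sigma)zn}\big).$$
*If $f$ is a solitary wave, then $\sum u_n(T)^2<\sum u_n(0)^2$, although energy is conserved for $t<T$.*

### 2.2 Tails and energy balance

Every bounded solution of (3) is real-analytic, because $x\mapsto f(\cdot+x)$ solves a polynomial differential equation in the space of bounded continuous functions. Every bounded solution also satisfies
$$f(x)=\int_0^\infty e^{-Ly}N[f](x+y)\,dy.\tag{4}$$
Decay estimates similar to the following appear in [9].

**Lemma 1.** *A profile decays faster than any exponential at $+\infty$. As $x\to-\infty$,*
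$$e^{-Lx}f\to A=\int_{\mathbb R}e^{-Ly}N[f]\,dy,\qquad e^{-Lx}f'\to LA.$$
*If profiles $f_j$ converge uniformly to a profile $f$, together with their parameters, then $|f_j|\le Ce^{-3L_j|x|/4}$ with $C$ independent of $j$, and $A_j\to A$.*

*Proof.* By (4), $R(x)=\sup_{y\ge x}|f(y)|$ obeys $R(x)\le(2/L)R(x-1)^2$. This gives doubly exponential decay on the right.

On the left, choose $X$ with $|f|\le\eta$ on $(-\infty,X+1]$, where $16\eta\mu\le L$. For $\delta>0$ put
$$\rho=e^{3L(x-X)/4}+\delta,\qquad m=\sup_{x\le X+1}|f|/\rho .$$
Then $|N[f]|\le2\eta m\mu\rho$ on $(-\infty,X]$. Integrating (3) leftwards from $X$ gives $m\le\eta+8\eta\mu m/L$, hence $m\le2\eta$. Let $\delta\to0$. It follows that $e^{-Ly}N[f]$ is integrable and tends to zero at $-\infty$, and (3), (4) give the two limits. All choices can be made uniformly along a uniformly convergent sequence. ∎

Define the flux and the tail energy by
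$$\Pi=ff_+(pf+qf_+),\qquad E(x)=\sum_{j\ge0}\varepsilon^jf(x+j)^2 .$$
Since $ff'=Lf^2-\Pi_-+\varepsilon\Pi$, a bounded solution satisfies
$$E'=2LE-2\Pi_-,\qquad f^2=E-\varepsilon E_+ .\tag{5}$$
Solving the first equation and substituting in the second gives
$$f(x)^2=\int k(y)\,\Pi(x+y)\,dy,\qquad k(y)=2e^{-2L(y+1)}\big(\mathbf 1_{[-1,0)}+\theta\,\mathbf 1_{[0,\infty)}\big)(y).\tag{6}$$
For a profile, letting $x\to-\infty$ yields
$$A^2=\theta E_\infty,\qquad E_\infty:=\lim_{x\to-\infty}e^{-2Lx}E=2\int e^{-2Ly}\Pi_-\,dy.\tag{7}$$
A positive profile therefore has $\theta\ge0$, so $k\ge0$, and it has $A=0$ exactly when $z=1$. It also has $p>0$, since $p=0$ would give $f'\ge(L-f_-)f>0$ near $+\infty$.

Put $I=\int e^{-Lx}f^2$ and $J=\int e^{-Lx}ff_+$. For a positive profile, Lemma 1 and the Cauchy–Schwarz inequality give
$$A=(p/\mu-\varepsilon q\mu)\,I+(q/\mu-\varepsilon p)\,J,\qquad 0<J\le\sqrt\mu\,I.\tag{8}$$
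If $q=0$, then $A\ge(1-\varepsilon\mu^{3/2})I/\mu>0$. Thus every solitary wave has $p,q,\varepsilon>0$.

### 2.3 Propagation of signs

Let $w=f'$ and $F=f$. Alternatively, let $w=f_1-f_2$ and $F=(f_1+f_2)/2$ for two solutions with the same parameters. In both cases
$$w'=d\,w-g\,w_-+h\,w_+,\tag{9}$$
where
$$d=L-qF_-+\varepsilon pF_+,\qquad g=2pF_-+qF,\qquad h=\varepsilon(pF+2qF_+).$$
The function $w=f$ also satisfies (9), with the same $d$ (for $F=f$), $g=pf_-$ and $h=\varepsilon qf_+$.

Call a half-line *quiet* if the integral of $|d-L|+|g|/\mu+\mu|h|$ over it is at most $1/3$.

**Lemma 2.** *Let $w$ be a bounded solution of (9) and put $W=e^{-Lx}w$. Assume one of the following.*

*(a) The half-line $[x,\infty)$ is quiet and $gW_-\ge0$ on $[x,x+1]$. Put $P=\mu^{-1}\int_x^{x+1}gW_-$.*

*(b) The half-line $(-\infty,x]$ is quiet, $W(-\infty)=\ell\ge0$, and $hW_+\ge0$ on $[x-1,x]$. Put $P=\ell+\mu\int_{x-1}^xhW_+$.*

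*Then $W(x)\ge P/2$, and $|W|\le3P/2$ on that half-line.*

*Proof.* Integrate $W'=(d-L)W-\mu^{-1}gW_-+\mu hW_+$ from the infinite end. Let $Z$ be the supremum of $|W|$ on the half-line. The limit at infinity and the values of $W$ outside the half-line contribute an amount in $[0,P]$, which equals $P$ at $x$. The other terms contribute at most $Z/3$ in absolute value. Hence $Z\le P+Z/3$ and $W(x)\ge P-Z/3$. ∎

We apply this at a hypothetical first zero of $w$. It shows that a strict sign on the adjacent unit interval extends over a quiet half-line, whenever that sign forces $P>0$.

**Lemma 3.** *Let $\theta\ge0$. Let $w\not\equiv0$ be a derivative or a difference of bounded positive solutions, with $w\ge0$ on $(-\infty,x_0]$ and $w\le0$ on $[x_0,\infty)$. Then*
$$w>0\ \text{on }[x_0-1,x_0),\qquad w'(x_0)<0,\qquad w<0\ \text{on }(x_0,\infty).$$
*If $\theta=0$, then $w>0$ on all of $(-\infty,x_0)$. If $\theta=0$ and $w$ instead has one sign on $\mathbb R$, it has no zeros.*

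*Proof.* The zeros of $w$ are isolated by analyticity. By (6),
$$2F(x)w(x)=\int k(y)\,\delta\Pi(x+y)\,dy,$$
where $\delta\Pi$ is a combination of $w$ and $w_+$ with positive coefficients. This gives $w(x)<0$ for $x\ge x_0+1$. When $\theta=0$, it also gives $w(x)>0$ for $x\le x_0-1$, and the last assertion.

On $[x_0-1,x_0+1]$ we have $w'-dw=-gw_-+hw_+<0$ almost everywhere. So $w\exp(-\int d)$ is strictly decreasing there. Finally, $w'(x_0)\le-g(x_0)w(x_0-1)<0$. ∎

## 3. Shape of the pulses

In this section $0\le\varepsilon\le1/4$. Lemma 3 leaves open the possibility that $f'$ vanishes more than one shell behind the maximum. We exclude this by a weighted quadratic estimate. The cancellation in it is of the type used by Barbato, Flandoli and Morandin [13] for uniqueness in the Novikov chain.

**Lemma 4.** *Let $\theta\ge0$. Let $f$ be a bounded, positive, nonconstant solution, nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. There is no $x_1\in[-\infty,-1)$ such that*
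$$E'\le0\ \text{on }(x_1,0],\qquad f\ge L\ \text{on }(x_1-1,0],\qquad \lim_{x\downarrow x_1}e^{-3Lx/2}f'(x)=0.$$

*Proof.* Suppose there is, and let $M=f(0)$. The function $E$ is nonincreasing on $(x_1,\infty)$. Hence (5) gives
$$f^2\ge(1-\varepsilon)E\ge(1-\varepsilon)M^2\quad\text{on }(x_1,0].$$
At the maximum,
$$LM=N[f](0)\ge f(-1)^2-\varepsilon M^2\ge(1-2\varepsilon)M^2 .$$
Thus $\varepsilon M\le L/2$. Since $\varepsilon\mu^2\le1$, we also have
$$2\varepsilon M\le\frac{\varepsilon\ln(1/\varepsilon)}{1-2\varepsilon}\le\ln2 .$$

Take $w=f'$ in (9). On $(x_1,0]$ we have $d\le D:=p(L+\varepsilon M)\le3L/2$. For $\varepsilon>0$,
$$\varepsilon e^{2D}=\varepsilon^q(\varepsilon\mu^2)^pe^{2p\varepsilon M}\le4^{-q}2^p=2\cdot8^{-q}.$$
On the same interval $r=f_+/f\le2/\sqrt3<6/5$, so
$$\frac h{g_+}=\varepsilon\,\frac{p+2qr}{2p+qr}\le\frac\varepsilon2\,\frac{1+7q/5}{1-2q/5}\le\frac\varepsilon2\Big(\frac53e^{7/5}\Big)^q\le\frac\varepsilon2\,8^q .$$
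Therefore $h\le e^{-2D}g_+$ there. This is trivial when $\varepsilon=0$.

Multiply (9) by $e^{-2Dy}w$ and integrate over $[x,0]$, where $x_1<x<-1$. Discard the nonpositive contribution of $-gww_-$ on $[x,x+1]$, and shift the rest of that term by one. This gives
$$-\tfrac12e^{-2Dx}w(x)^2\le\int_{-1}^0e^{-2Dy}h\,ww_+\,dy+\int_x^{-1}e^{-2Dy}\big(h-e^{-2D}g_+\big)ww_+\,dy .$$
Both integrands are nonpositive. The first is negative almost everywhere if $\varepsilon>0$, and the second is if $\varepsilon=0$. As $x\downarrow x_1$, the right side stays below a negative constant while the left side tends to zero. ∎

For a solution with the shape assumed in Lemma 4, equation (5) gives
$$(e^{-2Lx}E')'=-2e^{-2Lx}\Pi_-'<0\quad\text{almost everywhere on }(-\infty,0].\tag{10}$$

**Lemma 5.** *A pulse has $f'>0$ on $(-\infty,0)$, $f''(0)<0$, and $f'<0$ on $(0,\infty)$.*

*Proof.* By Lemma 3, we need only exclude $f'(x_1)=0$ with $x_1<-1$. At such a point $E'(x_1)=\varepsilon E'(x_1+1)$. Then (10) gives
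$$E'(x_1+1)<\mu^2E'(x_1)=(1-\theta)E'(x_1+1).$$
Thus $E'(x_1+1)<0$, so $E'(x_1)\le0$, and (10) gives $E'\le0$ on $[x_1,0]$. Also $Lf=N[f]\le f_-f$ at $x_1$, so $f(x_1-1)\ge L$. This contradicts Lemma 4. ∎

**Lemma 6.** *Let profiles $f_j$ converge uniformly to a pulse $f$, together with their parameters. If $f_j'(0)=0$ and $A_j\ge0$, then $f_j$ is a pulse for large $j$.*

*Proof.* By (3), the convergence holds in $C^2$. By Lemma 5, $f_j$ and $f_j'$ have the required signs on any fixed compact interval for large $j$. Lemma 1 provides quiet half-lines independent of $j$.

Apply Lemma 2 first to $f_j$, and then to $-f_j'$ on the right and $f_j'$ on the left. On the right, $P>0$ at a first zero because $p_j>0$. On the left there are two cases. If $A>0$, then $\ell>0$. If $A=0$, then $f$ is a solitary wave, so $\varepsilon_jq_j>0$ and again $P>0$. ∎

## 4. Construction of the branch

Fix $Q\ge2$ and consider the parameter path
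$$\Lambda=\{q=0,\ 0\le\varepsilon\le Q^{-2}\}\cup\{\varepsilon=Q^{-2},\ 0\le q\le1\}.$$
The Appendix shows that at $\varepsilon=q=0$ the only pulse is
$$L=\ln2,\qquad f(x)=4\ln2\cdot2^xe^{-2^x},\tag{11}$$
and that it is nondegenerate.

### 4.1 Compactness

**Proposition 7.** *The set $\mathcal P$ of pulses over $\Lambda$, with their values of $L$, is compact in $\Lambda\times(0,\infty)\times C_0(\mathbb R)$.*

*Proof.* **Upper bound for $L$.** When $\varepsilon=Q^{-2}$ we have $\mu\le Q$. When $q=0$, equation (5) gives
$$-(e^{-Lx}\sqrt E)'=e^{-Lx}f_-^2f/\sqrt E\le e^{-Lx}f_-^2,$$
so $\sqrt{E_\infty}\le I/\mu$. By (7) and (8), $1-\varepsilon\mu^{3/2}\le\sqrt\theta$. For $\varepsilon>0$ we have $\sqrt\theta<1-\varepsilon\mu^2/2$, and hence $\mu<4$. For $\varepsilon=0$ we have $\mu=2$.

**Lower bound for $L$.** Since $e^{-2Lx}E$ decreases, $f^2\ge\theta E$ and $f_-^2\ge\theta\mu^{-2}E$. Put $Y=E^{-1/2}$ and $\rho=Y/Y_-$. Then
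$$\theta^{3/2}\mu^{-2}\le Y'+LY=\Pi_-E^{-3/2}\le p\rho^2+q\rho .$$
The left inequality gives $Y\ge\theta^{3/2}/(L\mu^2)$.

Suppose that $Y\ge4$ everywhere. We have $\rho\to1/\mu$ at $-\infty$. At a first point where $\rho=2$, the right inequality would give $Y-Y_-<4\le Y_-$, which is absurd. So $\rho<2$ and $Y'\le4-LY$ everywhere, contradicting $Y(+\infty)=\infty$. Hence $\theta^{3/2}\le4L\mu^2$. As $\theta\ge1-\mu^2/4$, this yields $L\ge L_0>0$.

**Bounds for $M=f(0)$.** From $LM=N[f](0)\le M^2$ we get $M\ge L$. For $0\le a\le\frac12$, the kernel satisfies $k(y)\le\mu\,(k(y-a)+k(y+a))$. Thus
$$M^2\le\mu\big(f(a)^2+f(-a)^2\big).$$

Suppose $M_j\to\infty$. By Helly's theorem, a subsequence of $f_j/M_j$ converges pointwise to a unimodal function $\varphi$, and the parameters may be assumed to converge. The last inequality shows that the interval $\{\varphi>0\}$ has positive length. Dividing (6) by $M_j^3$ gives $\varphi\varphi_+=0$ almost everywhere, so its length is at most one.

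Dividing (3) by $M_j^2$ gives $N[\varphi]=0$ in distributions, that is, $p\varphi_-^2=\varepsilon q\varphi_+^2$. The two sides have disjoint supports. Hence $p=\varepsilon q=0$, which does not occur on $\Lambda$.

**No plateau.** By these bounds, any sequence of pulses has a subsequence converging locally uniformly to a bounded unimodal solution $f$ with $f(0)\ge L$ and $\theta\ge0$. It is positive by analyticity and (6). Its limits at $\pm\infty$ belong to $\{0,f_c\}$, where $f_c=L/(1-\varepsilon)$. It suffices to show that both vanish, since monotonicity then makes the convergence uniform. The argument is related to the non-existence arguments of Diekmann and Kaper [14] and to the counter-propagation condition of Fang and Zhao [15].

The linearization of (6) at $f_c$ is $v(x)=\int m(y)v(x+y)\,dy$, with
$$m(y)=\tfrac12f_c\big[(1+p)k(y)+(1+q)k(y-1)\big],\qquad\int m=\tfrac32 .$$
Let $\bar y$ be the mean of the normalized kernel, and let $E_c=f_c^2/(1-\varepsilon)$. We claim two facts about bounded, nonnegative, nonconstant solutions.

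(a) If $\bar y\le0$, none tends monotonically to $f_c$ at $+\infty$.

(b) If $\bar y>0$, none tends monotonically to $f_c$ at $-\infty$ with $E-E_c$ and $f-f_c$ of the same sign there.

To prove them, truncate (6):
$$f(x)^2=\int_{-1}^Rk(y)\Pi(x+y)\,dy+\theta e^{-2L(R+1)}E(x+R+1).$$
In case (a) the signs of $E-E_c$ and $f-f_c$ agree automatically. Subtract the same identity for $f_c$. For fixed large $R$, the function $u=|f-f_c|$ then satisfies, near the end in question,
$$u(x)\ge\tfrac54\int u(x+y)\,d\pi(y).$$
Here $\pi$ is the normalized kernel $m$ built from the truncated $k$. It has compact support, and its mean $\bar y_R$ is at most $\bar y$ and tends to $\bar y$.

Integration over long intervals shows that $u$ is integrable at that end, since the boundary errors stay bounded. Let $V(x)$ be the integral of $u$ between $x$ and that end. It is positive by analyticity and convex by monotonicity. Jensen's inequality gives
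$$V(x)\ge\tfrac54V(x+\bar y_R).$$
In case (a), $V$ decreases and $\bar y_R\le0$. In case (b), $V$ increases and $\bar y_R>0$ for large $R$. Both are contradictions, and the claims follow.

Return to the limit $f$. If $f(-\infty)=f_c$, recentre the pulses at the point on their left where they equal $f_c/2$. In the limit this gives a nondecreasing solution from $0$ to $f_c$. If $f(+\infty)=f_c$, recentring on the right gives a nonincreasing solution from $f_c$ to $0$, which has $E\le E_c$.

Suppose that either limit of $f$ is $f_c$. Then (a), applied to the nondecreasing solution or to $f$ itself, gives $\bar y>0$. By (b) the nonincreasing solution cannot exist. Hence $f(+\infty)=0$ and $f(-\infty)=f_c$.

If $E'$ were positive somewhere on $(-\infty,0]$, then (10) would give $E>E_c$ near $-\infty$, contrary to (b). So $E'\le0$ there, and (10) shows that $e^{-2Lx}E'$ is bounded on $(-\infty,0]$. By (5), $f'=O(e^{2Lx})$. Since $f\ge f_c\ge L$ on $(-\infty,0]$, this contradicts Lemma 4 with $x_1=-\infty$. ∎

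There is no pulse at $q=1$. Compactness therefore proves the assertion about small $c$ in Theorem 2(ii).

### 4.2 Continuation

Put $\delta=L_0/5$, and let $\mathcal X$ be the space of continuous functions with finite norm $\sup e^{\delta|x|}|f|$. For $f\in\mathcal X$ and $L>L_0/2$, consider
$$f-\int_0^\infty e^{-Ly}N[f](\cdot+y)\,dy=0,\qquad Lf(0)-N[f](0)=0.\tag{12}$$
The nonzero solutions are the profiles with $f'(0)=0$. On bounded sets, the integral and its $x$-derivative are $O(e^{-2\delta|x|})$. So (12) is a compact perturbation of the identity in $(f,L)$. By Lemma 1, the topologies of $\mathcal X$ and $C_0$ agree on its nonzero solutions. The Appendix shows that the Leray–Schauder index [16] of (11) is $\pm1$.

Let $\mathcal C$ be the component of (11) in $\mathcal P$. We claim that some point of $\mathcal C$ is a limit of solutions with $A<0$.

Otherwise, Lemma 6 gives a neighbourhood of $\mathcal C$ in which all solutions are pulses. Since $\mathcal P$ is compact, this neighbourhood contains a set $\mathcal K\supset\mathcal C$ that is open and closed in $\mathcal P$. A sufficiently small bounded neighbourhood of $\mathcal K$ has no solutions in its closure other than those of $\mathcal K$. The degree of its slices is therefore constant along $\Lambda$. But the degree is $\pm1$ at $\varepsilon=q=0$ and $0$ at $q=1$. This proves the claim.

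The limit point has $A=0$, so it is a solitary wave. In particular it has $q>0$ and $\varepsilon=Q^{-2}$. The approximating profiles have $E_\infty>0$, by Lemma 1 and dominated convergence. Since they have $A<0$, they are negative near $-\infty$, and (7) gives $z<1$. This proves Theorem 2(iii).

Take the component of this solitary wave in $\mathcal C\cap\{\varepsilon=Q^{-2}\}$. Every component of a proper closed subset of a continuum meets the boundary of that subset. So this component reaches $q=0$, where $z<1$ by (8). This proves Theorem 1, except for the upper bound on $c_*$, which is obtained in Section 5.3.

## 5. Study of the solitary waves

### 5.1 Uniqueness

We adapt the sliding method [17] to graphs that cross once. Let $Q>1$, let $f$ be a solitary wave, and put $G=e^{-Lx}f$.

Apply Lemma 2(a) to $w=f$ at $x-1$ and then at $x$. As $x\to+\infty$,
$$\sup_{[x-1,\infty)}G\le3G(x-1),\qquad\sup_{[x,\infty)}G=o(G(x-1)).$$
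Thus $f,f_+=o(f_-)$, so $N[f]>0$ and $G$ decreases near $+\infty$. In the same way, Lemma 2(b) with $\ell=A=0$ gives $f_-,f=o(f_+)$ near $-\infty$. There $N[f]<0$ and $G$ increases.

Let $f_1,f_2$ be solitary waves with the same parameters, and put $w_a=f_1-f_2(\cdot-a)$. Let $\mathcal A$ be the set of $a$ for which there are no points $x<y$ with $w_a(x)<0<w_a(y)$. This set is closed.

*If $a\in\mathcal A$ and $w_a\not\equiv0$, then $a$ is interior to $\mathcal A$.* By Lemma 3, $w_a$ has either no zero or one simple zero, where it passes from positive to negative. On a large compact interval this persists for nearby $a$. Lemma 2 extends the signs over both tails.

*All large $a$ belong to $\mathcal A$.* Choose $X\ge1$ so that $G_1$ decreases on $[X,\infty)$ and $G_2$ increases on $(-\infty,-X]$. Enlarge it so that $(-\infty,-X]$ and $[a+X,\infty)$ are quiet for $w_a$, for every $a\ge0$. For large $a$, the function $w_a$ is positive on $[-X,X]$ and negative on $[a-X,a+X]$. Lemma 2 extends these signs outwards. Between the two intervals, $e^{-Lx}w_a$ is decreasing.

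For very negative $a$ we have $w_a(a)<0<w_a(0)$, so $a\notin\mathcal A$. Hence $\mathcal A$ has a boundary point, and there $w_a\equiv0$. This proves uniqueness.

If $f_1=f_2=f$, then $w_a\not\equiv0$ for $a\ne0$, so $(0,\infty)\subset\mathcal A$. Dividing by $a$ and letting $a\downarrow0$ shows that there are no $x<y$ with $f'(x)<0<f'(y)$. Thus $f$ is a translate of a pulse. Its maximum point is unique by analyticity. This proves Theorem 2(i).

### 5.2 Finiteness

Let $Q\ge2$, and let $\Sigma$ be the set of pairs $(q,f)$ with $f$ a pulse and $L=\ln Q$. It is compact by Proposition 7, and $q$ is injective on it by Section 5.1.

Near $\Sigma$, every solution of (12) with $L=\ln Q$ has $A=0$ by (7), and so is a pulse by Lemma 6. System (12) is analytic and Fredholm in $(q,f)$. A Lyapunov–Schmidt reduction therefore identifies $\Sigma$ locally with a finite-dimensional real-analytic set. By the curve selection lemma [18], each non-isolated point of such a set lies on a nonconstant analytic curve in the set.

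Suppose $\Sigma$ is infinite. Its non-isolated points form a nonempty compact set. Choose one where $q$ takes its largest value $q_0$. Among the nonconstant analytic curves $\gamma(s)$ in $\Sigma$ that pass through this point at $s=0$, choose one for which $q_0-q(\gamma(s))$ vanishes to the lowest order $n$. This order is finite by injectivity.

All points of the curve are non-isolated, so $q(\gamma(s))\le q_0$ and $n$ is even. After an analytic change of parameter, $q(\gamma(s))=q_0-s^n$. Injectivity gives $\gamma(-s)=\gamma(s)$, so $\gamma(s)=\gamma_1(s^2)$ with $\gamma_1$ analytic. By the identity theorem, $\gamma_1$ solves (12) for small negative arguments as well, so it is a curve in $\Sigma$. Its order is $n/2$, a contradiction. This completes Theorem 2.

### 5.3 An upper bound for the coupling

Let $Q\ge2$ and let $f$ be a pulse with $z=1$. Equation (8) becomes
$$(1-c)I=(1-c/Q)J.\tag{13}$$
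The range $1\le c\le Q$ is excluded by signs. If $c>Q$, then $c-1\le(c/Q-1)\sqrt Q<c-Q$, which is also impossible. So $c<1$.

Put $y(x)=Q^{-x}\sqrt{E_+/E_\infty}$ and $C_1=\sqrt{E_\infty}/q$. By (5), $y$ decreases from $Q$ to $0$, and
$$|y'|=\frac{Q^{-x}\Pi}{\sqrt{E_+E_\infty}} .$$
Since $Q^{-x}f\le\sqrt{E_\infty}$ and $Q^{-x}f_+\le y\sqrt{E_\infty}$,
$$Q^{-x}ff_+=\frac{Q^{-x}\Pi}{q(cf+f_+)}\ge C_1|y'|\,\frac y{c+y}.\tag{14}$$

There is $x_*\in(-1,0)$ such that $f_+\ge f$ to its left and $f_+\le f$ to its right. For $x\ge x_*$ we have $E_+\le f_+^2/(1-\varepsilon)$, and so
$$Q^{-x}f(cf+f_+)=C_1|y'|\,\frac{\sqrt{E_+}}{f_+}\le\frac2{\sqrt3}\,C_1|y'|.\tag{15}$$
At $x_*$ we have $E=f^2+\varepsilon E_+\ge E_+$. Hence $y(x_*)\le1$.

By (13), $c(I-J)=\kappa J$ with $\kappa=c^2(1-1/Q)/(1-c)$. The integrand of $I-J$ is nonpositive to the left of $x_*$, so
$$\kappa J\le\int_{x_*}^\infty Q^{-x}\big[f(cf+f_+)-(1+c)ff_+\big]\,dx .$$
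Insert (14) and (15) and change variables to $y$. The resulting integrand on the right is nonnegative for $y\le1$, so its range can be enlarged to $[0,1]$. We obtain
$$\kappa\int_0^Q\frac{y\,dy}{c+y}+(1+c)\int_0^1\frac{y\,dy}{c+y}\le\frac2{\sqrt3}.\tag{16}$$

The left side increases with $Q$. At $Q=2$ it also increases with $c$ on $[3/5,1)$. Indeed, the three functions
$$\frac c{c+y},\qquad\frac\kappa c,\qquad\frac{\kappa+1+c}c=\frac{1-c^2/2}{c(1-c)}$$
increase there, the last because $3/5>2-\sqrt2$. At $Q=2$ and $c=3/5$, the left side of (16) equals
$$\tfrac9{20}\big(2-\tfrac35\ln\tfrac{13}3\big)+\tfrac85\big(1-\tfrac35\ln\tfrac83\big)>1.16>\tfrac2{\sqrt3}.$$
Thus $c<3/5$.

For such $c$, the first integral in (16) is at least $0.56\,Q$, because the average of its increasing integrand over $[0,2]$ exceeds $0.56$. The second term is at least $1/2$. Hence $0.56\,c^2(Q-1)\le2/\sqrt3-1/2$, which gives $c^2(Q-1)<6/5$. This completes Theorem 1.

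## 6. Blow-up from finitely supported data

We use a Lyapunov–Perron argument with a finitely supported correction of the unstable modes. Corrections of this kind are standard; see for example [19]. As in [9], the boundary is treated as a perturbation that recedes from the wave. No information about stability is needed.

Put $\tau=-\ln(T-t)/L$ and $v=L(T-t)b$. Let $\chi$ be the indicator of $n\ge0$. On $c_0(\mathbb Z)$, consider
$$\frac{dv}{d\tau}=-Lv+\chi N[\chi v].\tag{17}$$
Its components with $n\ge0$ solve the rescaled semi-infinite chain. The wave $F_n(\tau)=f(n-\tau)$ solves the same equation without $\chi$.

Let $(Sv)_n=v_{n+1}$, and let $\mathcal M$ be the time-one linearized flow along $F$ of the equation without $\chi$, followed by $S$. The operator $DN[F]$ is tridiagonal with entries tending to zero, so it is compact. By Duhamel's formula, $\mathcal M-\mu^{-1}S$ is compact. The spectrum of $\mathcal M$ outside the circle of radius $1/\mu$ therefore consists of isolated eigenvalues of finite multiplicity.

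Choose $\varrho\in(\mu^{-1},\mu^{-\sigma})$ so that the circle of radius $\varrho$ misses the spectrum. Let $P_u$ be the finite-rank spectral projection for its exterior, and let $P_s=1-P_u$. By density, there is a space $\mathcal V$ of finitely supported sequences that $P_u$ maps bijectively onto its range.

Start at a large integer $\tau=K$, so that $T=\mu^{-K}$, and put $w_j=S^{K+j}(v-F)(K+j)$. Since $f=O(e^{Lx})$, inserting $\chi$ changes $N$ and $DN$ at $F(\tau)$ by $O(e^{-L\tau})$. Gronwall's inequality then gives
$$w_{j+1}=\mathcal Mw_j+r_j(w_j),\qquad\|r_j(0)\|\le C\mu^{-K-j},$$
where $r_j$ has Lipschitz constant at most $C(\eta+\mu^{-K})$ on the ball of small radius $\eta$.

Let $\zeta_n=-f(n)$ for $|n|>n_0$, and $\zeta_n=0$ otherwise. We solve
$$P_uw_j=-\sum_{i\ge j}\mathcal M^{j-1-i}P_ur_i(w_i),\qquad P_sw_j=\mathcal M^jP_sw_0+\sum_{i<j}\mathcal M^{j-1-i}P_sr_i(w_i),$$
where $w_0\in\zeta+\mathcal V$ is determined by the first formula at $j=0$. In the norm $\sup_j\varrho^{-j}\|w_j\|$, the right sides define a map on the ball of radius $\eta$. It has size $O(\|\zeta\|+\mu^{-K})$ at zero and Lipschitz constant $O(\eta+\mu^{-K})$. Choose $\eta$ small, and then $n_0$ and $K$ large. The contraction principle gives a solution.

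By construction, $v(K)$ is finitely supported, and
$$\|v-F\|\le C\varrho^\tau\le C(T-t)^\sigma .$$
This is the first assertion of Theorem 3.

Let $b^*$ denote the exact solution (2). By Lemma 1, $|b_n^*|\le C\mu^n$ and $b_n^*\to A\mu^n/L$ as $t\to T$. With $s=T-t$, we have $\|b-b^*\|\le Cs^{\sigma-1}$. Hence, for $n\ge1$,
$$|\dot b_n-\dot b_n^*|\le C\big(\mu^ns^{\sigma-1}+s^{2\sigma-2}\big).$$
This is integrable since $\sigma>1/2$, and the same holds for $\dot b_0$. Integration over $0<s<\mu^{-n}$ gives the stated formula for $b_n(T)$.

For $t<T$ the sequence $b$ is bounded. The energy flux through shell $n$ is then $O(Q^{-2n})$, so energy is conserved. If $f$ is a solitary wave, then $u_n(T-Q^{-n})\to f(0)/L$. Fatou's lemma gives
$$\sum u_n(T)^2\le\sum u_n(0)^2-f(0)^2/L^2 .$$
This completes Theorem 3.

## 7. Conclusion

Self-similar pulses exist for every $Q\ge2$, from the Novikov chain down to a constant-energy solitary wave in the Obukhov-dominated range. Each describes a true singularity of the unforced chain. Among positive profiles, $z=1$ occurs only at isolated couplings, so the plateau $z=1$ reported for $\beta\le0.145$ cannot consist of positive profiles of (3). At the solitary wave constructed here, the pulses meet profiles that have a negative wake and again satisfy $z<1$.

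We have not proved that the pulse is unique when $z<1$, that it attracts generic data, or that the finite set in Theorem 2(ii) is a single point. We also do not determine $z$ at a given $\beta$. The condition $Q\ge2$ is used in an essential way in Lemma 4, and existence for smaller shell ratios is not addressed.

## Appendix. The starting pulse

Let $\varepsilon=q=0$ and $s=e^{Lx}$, and write $f=L\mu^2s\,U(s)$. Equation (3) becomes
$$U'(s)=-U(s/\mu)^2 .$$
A pulse has $A>0$, so after a translation $U(0)=1$. The function $H=-U'/U$ satisfies
$$H(0)=1,\qquad H'(s)=H(s)\big[H(s)-(2/\mu)H(s/\mu)\big].$$

If $\mu>2$, then $H'$ starts positive and cannot have a first zero. Hence $H'\ge(1-2/\mu)H^2$, and $H$ blows up at finite $s$, contradicting $U>0$. If $\mu<2$, the same reasoning gives $H'\le-(2/\mu-1)H^2$. Then $U$ is bounded below at infinity by a negative power of $s$, contradicting Lemma 1.

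Thus $\mu=2$. Uniqueness for the Volterra equation satisfied by $U$ gives $U=e^{-s}$, which is (11).

For nondegeneracy, let $(w,\lambda)\in\mathcal X\times\mathbb R$ lie in the kernel of the linearization of (12). Then
$$w'=Lw-2f_-w_-+\lambda f,\qquad w'(0)=0 .$$
Writing $w=f\,v(s)$ gives
$$v'(s)=v(s)-2v(s/2)+\frac\lambda{Ls},\qquad|v(s)|\le Ce^s/s .$$
Define
$$\psi(s)=\sum_{j\ge0}a_je^{-2^js},\qquad a_j=\frac{(-4)^j}{\prod_{i=1}^j(2^i-1)} .$$
Then $\psi'(s)=-\psi(s)+4\psi(2s)$. Euler's product formula gives
$$\sum_ja_jy^j=\prod_{i\ge1}(1-2^{2-i}y),$$
which has simple zeros at $y=1$ and $y=2$. Therefore $\psi=O(s^2)$ at zero, and Frullani's integral yields
$$\int_0^\infty\frac{\psi(s)}s\,ds=-\ln2\sum_jja_j\ne0 .$$

Now integrate
$$(\psi v)'=4\psi(2s)v(s)-2\psi(s)v(s/2)+\frac{\lambda\psi}{Ls}$$
over $(0,\infty)$. The boundary terms vanish. The first two terms are absolutely integrable and their integrals cancel. Hence $\lambda=0$.

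The function $W=e^{-Lx}w$ then solves $W'=-f_-W_-$. The right side is $O(e^{\delta x})$ at $-\infty$, so $W(-\infty)$ exists. Since $f$ is integrable, Gronwall's inequality shows that this limit determines $W$. Thus $w$ is a multiple of $f'$. As $w'(0)=0$ and $f''(0)\ne0$, we have $w=0$.

The linearization is an injective compact perturbation of the identity, and is therefore invertible.
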